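\documentclass[aps,prd,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Networks for bounce calculation with guaranteed precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct networks which map a scalar potential to its four-dimensional
bounce action with a proven worst-case error, and which need no training.
At infinite width, $N$ layers give a relative error below $50/N^2$ for even
$N\geq70$, whatever the shape of the potential and the number of fields.
The power of $N$ is optimal for this network.
We also give a finite network of polynomial size which reaches any prescribed
precision from sampled values of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Machine learning is now widely used to replace expensive steps in particle
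physics and cosmology. One such step is the calculation of the bounce
action~\cite{Coleman,Callan}, which controls the rate of vacuum decay and
must be repeated at every point of a parameter scan.

Jinno~\cite{Jinno} showed that a small neural network can learn this action
directly from a single-field potential. For three classes of polynomials, the
mean error was $0.42$--$0.61\%$ on the classes used in training and
$0.90$--$2.5\%$ on a class left out. Networks have since been used to solve
the bounce equation~\cite{Piscopo} and to predict the action as a function of
temperature~\cite{Bian}. In these works the precision is measured on examples.
The same is true of dedicated solvers,\footnote{
These include path deformation~\cite{Wainwright,Kannagi},
polygonal bounces~\cite{Guada}, gradient flow~\cite{Sato}, and
minimization of the tunneling-potential action~\cite{Espinosa,EK}.}
which can reach $0.1\%$ or better but may miss a bounce when there are
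several~\cite{Valleys}. Rigorous bounds also
exist~\cite{Dasgupta,Aravind,ST,Brown}, but they are tight only in special
regimes.\footnote{
The ratio of the two bounds of Ref.~\cite{Brown} diverges as the barrier
disappears, while the bound of Ref.~\cite{ST} becomes weak for thin walls.}

In this letter we replace the measured mean error by a proven worst-case error
which can be made arbitrarily small, and we allow any number of fields. Our
main result is that a network with $N$ layers of infinite width determines the
action within a factor $1+100/N^2$. To our knowledge this is the first
convergent approximation to the bounce action with an error bound independent
of the potential. All results are analytic.

Sec.~\ref{sec:Path} explains the idea. Sec.~\ref{sec:Analysis} specifies the
potentials and the networks and states the results, which we discuss in
Sec.~\ref{sec:DC}. The proofs are in the appendices.

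\section{Bounce calculation as a shortest-path problem}
\label{sec:Path}

Consider $n$ canonically normalized fields in four Euclidean dimensions, with
the false vacuum at the origin and $V(0)=0$. We write $\omega=\pi^2/2$ and
$x_+=\max(x,0)$. The action of a radial profile $\psi$ is $T+U$, where
\begin{align}
T=2\omega\int dr\,r^3|\psi'|^2,\qquad
U=4\omega\int dr\,r^3V(\psi).
\end{align}
The bounce $\phi$ is a nontrivial solution of
\begin{align}
\phi''+\frac3r\phi'=\nabla V,\qquad \phi'(0)=0,\quad\phi(\infty)=0,
\end{align}
with the least action, which we call $S$. We rely on the following known
result~\cite{CGM,BL,BJM}. For the potentials of Sec.~\ref{subsec:Pot}, the
Euclidean field equation has a nontrivial solution of least action. It is
$O(4)$ symmetric and has $T=-2U=2S$. Moreover, every profile which vanishes
at infinity and has finite $T$ and integrable $V(\psi)$ obeys
\begin{align}
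-U[\psi]\leq\frac{T[\psi]^2}{4S}.
\label{eq:CGM}
\end{align}

Let $p=|\phi'|$. The action, tension and path length of the bounce outside
the radius $r$ are
\begin{align}
C=\omega\int_r^\infty\! dr\,r^3p^2,\quad
\sigma=\int_r^\infty\! dr\,p^2,\quad
\ell=\int_r^\infty\! dr\,p,
\end{align}
so that $C(0)=S$. The Euclidean energy is
\begin{align}
E(r)=\frac{p^2}{2}-V(\phi)=3\int_r^\infty dr\,\frac{p^2}{r},
\end{align}
because $E'=-3p^2/r$ and $r^3E$ is integrable. Thus
\begin{align}
dE=\frac{3}{r}\,d\sigma,\qquad dC=\frac{\omega}{3}r^4dE.
\label{eq:shell}
\end{align}
These are the relations for a thin-wall bubble with tension $d\sigma$ and
energy difference $dE$. This picture of the bounce as infinitely many thin
walls is due to Espinosa~\cite{Thick}, and $-E$ is his tunneling
potential~\cite{Espinosa}. H\"older's inequality gives, for the increments
over any interval,
\begin{align}
27\omega\,\frac{(\Delta\sigma)^4}{(\Delta E)^3}\leq\Delta C.
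\label{eq:Holder}
\end{align}

We ask how much is lost if only finitely many radii are allowed. A
{\it wall} of radius $R$ between the levels $u_1<u_2$ is a Lipschitz path
$\gamma(u)$ in field space, $u_1\leq u\leq u_2$, with
\begin{align}
3\left|\frac{d\gamma}{du}\right|\sqrt{2\,(V(\gamma)+u)_+}\leq R
\label{eq:wall}
\end{align}
almost everywhere. Its {\it cost} is $(\omega/3)R^4(u_2-u_1)$. A {\it chain}
is a finite sequence of walls joined end to end, which starts at
$(\gamma,u)=(0,0)$ and ends at a point with $V(\gamma)+u\leq0$.

\begin{lemma}
\label{lem:upper}
The total cost of any chain is at least $S$.
\end{lemma}

This is a form of the minimum principle of Refs.~\cite{Espinosa,EK}. We prove
it in Appendix~\ref{app:upper} by extending an argument of Brown~\cite{Brown}.

Walls are easy to produce. Any path of finite length, with tension
$t=\int\sqrt{2(V+u_2)_+}\,|d\phi|$ at the level $u_2$, gives walls with cost
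arbitrarily close to
\begin{align}
27\omega\,\frac{t^4}{(u_2-u_1)^3}.
\label{eq:frozen}
\end{align}
To see this, take $du\propto[\sqrt{2(V+u_2)_+}+\delta]\,|d\phi|$ and let
$\delta\to0$. A chain made of one such wall gives Brown's upper bound.

Finding the cheapest chain is a shortest-path problem. Its global minimum is
given by Bellman's recursion~\cite{Bellman}, which is a network of
min-pooling layers.

\section{Analysis}
\label{sec:Analysis}

\subsection{Potentials}
\label{subsec:Pot}

We consider two classes.
\begin{itemize}
\item
{\it General class.} $V$ is a $C^1$ function of $n$ fields, with $V(0)=0$ and
$V\geq0$ for $|\phi|\leq a$, where $a>0$. It is negative somewhere and
bounded below, and we scale it so that $V\geq-1$. We assume
$|\nabla V|\leq{\rm const}\,(1+|\phi|^3)$, which is used only in the
existence result quoted above.
\item
{\it Single-barrier class.} In addition, $n=1$. On $[0,1]$ the potential
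rises to a maximum of height at most $H$ and then falls to $V(1)=-1$, and it
is continued by constants outside. For some $\kappa\geq2$, the ratio
$V_+/\phi^\kappa$ is non-increasing on $(0,1]$.
\end{itemize}
In the second class the bounce stays in $[0,1]$, since otherwise clipping it
would lower $T$ at fixed $U$. Also, Lemma~\ref{lem:upper} and
Eq.~(\ref{eq:frozen}) give
\begin{align}
S\leq S_{\max}\equiv108\,\omega\,(1+H)^2.
\label{eq:Smax}
\end{align}

The classes $C_1$--$C_3$ of Ref.~\cite{Jinno} consist of polynomials on
$[0,1]$ of degree at most $14$, with one barrier of height between $10^{-2}$
and $10^{-1/2}$. Markov's inequality says that the slope of a polynomial of
degree $D$ on an interval is at most $D^2$ times its oscillation divided by
the length of the interval. Applied on $[0,\phi]$ it gives
$\phi\,dV/d\phi\leq196\,V$ on the rising side, and on $[0,1]$ it gives
$|dV/d\phi|\leq259$. All these potentials therefore lie in the single-barrier
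class with
\begin{align}
\kappa=196,\qquad H=10^{-1/2},\qquad a=3\times10^{-5}.
\label{eq:Jinno}
\end{align}

\subsection{Setup of the networks}
\label{subsec:Setup}

The first network has infinite width. Each layer has one neuron for every
pair $\xi=(\phi,u)$, and the weight $w(\xi,\xi')$ is the infimum of the costs
of single walls from $\xi$ to $\xi'$. We set $y_0=0$ at $(0,0)$ and
$y_0=\infty$ elsewhere, and
\begin{align}
y_k(\xi')&=\inf_\xi\left[y_{k-1}(\xi)+w(\xi,\xi')\right],\\
S^{(N)}&=\inf\left\{y_k(\phi,u)\,|\,1\leq k\leq N,~V(\phi)+u\leq0\right\}.
\end{align}
Hence $S^{(N)}$ is the infimum of the costs of chains with at most $N$ walls.

The second network is finite and has weights in closed form. Its input is the
list of values of $V$ on a finite set of nodes $z$ which includes the origin.
Each of its $L$ layers has a fixed level $u_i=q^{i-L}$ with $q>1$, and we put
$u_0=0$ and $\Delta_i=u_i-u_{i-1}$. With $y_0=0$ at the origin and $\infty$
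elsewhere,
\begin{align}
y_i(z')&=\min_z\left[y_{i-1}(z)
+27\omega\,\frac{\tau_i(z,z')^4}{\Delta_i^3}\right],\\
Y&=\min\left\{y_i(z)\,|\,1\leq i\leq L,~V(z)+u_i\leq0\right\}.
\end{align}
The tensions $\tau_i$ are computed from the input as follows.

For the single-barrier class the nodes are $0$ and $z_m=(1+h)^{m-M}$ with
$0\leq m\leq M$. Let $P_i(\phi)=\sqrt{2(V(\phi)+u_i)_+}$. The cell
$[z_{m-1},z_m]$ receives the weight
\begin{align}
(1+h)^{\kappa/2}(z_m-z_{m-1})\max\{P_i(z_{m-1}),P_i(z_m)\},
\label{eq:cell}
\end{align}
and the cell $[0,z_0]$ receives $z_0\sqrt{2(1+H)}$. Then $\tau_i(z,z')$ is the
sum over the cells between $z$ and $z'$. The prefactor in
Eq.~(\ref{eq:cell}) accounts for a maximum of $V$ between two nodes.

For the general class, let $S_{\max}$ be any upper bound on $S$, for example
from Eq.~(\ref{eq:frozen}). The nodes are the points of $h\mathbb{Z}^n$ in the
cube of half-side $(S_{\max}/6)^{1/4}+h$ around the origin. Let $\Lambda$
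bound $|\nabla V|$ in this cube. Any two nodes are joined by an edge of weight
\begin{align}
|z-z'|\sqrt{2\,(V(z)+\Lambda|z-z'|+u_i)_+},
\label{eq:edge}
\end{align}
and $\tau_i$ is the least total weight of a sequence of edges. It is computed
by further min-pooling layers.

In both cases $\tau_i$ is at least the tension of an actual path at the level
$u_i$. Therefore $Y\geq S$ at every network size.

\subsection{Results}
\label{subsec:Results}

We begin with the network of infinite width.

\begin{theorem}
\label{thm:main}
For every $n$, every potential in the general class, and every even
$N\geq70$,
\begin{align}
S\leq S^{(N)}\leq\left(1+\frac{100}{N^2}\right)S.
\label{eq:main}
\end{align}
There are a single-field potential and a constant $c>0$ for which
$S^{(N)}\geq(1+c/N^2)S$ for all $N$.
\end{theorem}

The prediction $S^{(N)}/(1+50/N^2)$ thus has a relative error below $50/N^2$.
Table~\ref{tbl:Prec} compares this with Ref.~\cite{Jinno}. The bound involves
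neither the derivatives of $V$, nor the thickness of the bubble wall, nor $a$
or $n$. It also holds when there are several bounces.

\begin{table}
\caption{\small
Relative error of the bounce action. The first two rows are the measured means
of Ref.~\cite{Jinno}. The others are worst-case bounds from
Theorems~\ref{thm:main} and \ref{thm:finite}. The rows do not have equal
computational cost.}
\begin{tabular}{|l|l|c|}\hline
Network & Potentials & Error\\ \hline\hline
Trained & classes seen, $n=1$ & $0.418$--$0.607\%$\\ \hline
Trained & class left out, $n=1$ & $0.903$--$2.48\%$\\ \hline\hline
Infinite, $N=110$ & general, any $n$ & $<0.414\%$\\ \hline
Infinite, $N=224$ & general, any $n$ & $<0.1\%$\\ \hline
Infinite, $N=708$ & general, any $n$ & $<0.01\%$\\ \hline
Finite & see Theorem~\ref{thm:finite} & any $\epsilon>0$\\ \hline
\end{tabular}
\label{tbl:Prec}
\end{table}

The reason for this uniformity is that a least-action bounce cannot spread
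its action over many scales. Let $f(r)=C(r)/S$ be the fraction of the action
outside $r$.

\begin{lemma}
\label{lem:univ}
For every potential in the general class,
\begin{align}
\ell^4&\leq CE/6,\label{eq:a}\\
-rf'&\geq2f(1-f),\label{eq:b}\\
f^3&\leq SE/(6a^4).\label{eq:c}
\end{align}
If $m=1-f(\rho)\leq1/49$, then also
\begin{align}
\omega\rho^3\int_0^\rho dr\,p^2\leq8mS.\label{eq:d}
\end{align}
\end{lemma}

Eq.~(\ref{eq:a}) is the inequality of Sato and Takimoto~\cite{ST}, applied to
the outer part of the path. Eqs.~(\ref{eq:b}) and (\ref{eq:d}) use the
minimality of $S$.\footnote{
They are similar in spirit to the estimates for stable radial solutions in
Refs.~\cite{CC,Villegas}, which also do not depend on the nonlinearity.}
By Eq.~(\ref{eq:b}), for example, the central $80\%$ of the action always
lies within a factor of $9$ in radius. Rounding the radii in
Eq.~(\ref{eq:shell}) to $N$ values then costs an amount of second order in
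their logarithmic spacing.

Next we turn to the finite network.

\begin{theorem}
\label{thm:finite}
Let $0<\epsilon\leq1$. With the parameters given in
Appendix~\ref{app:finite},
\begin{align}
S\leq Y\leq(1+\epsilon)S
\end{align}
holds in each of the following cases.
\begin{itemize}
\item[(i)]
For all single-barrier potentials with given $(\kappa,H,a)$. The network has
$L=O(\lambda/\epsilon)$ layers of $O(\kappa\lambda^2/\epsilon^2)$ neurons,
where $\lambda=\ln[2(1+H)/(a\epsilon)]$ and the implied constants are
absolute.
\item[(ii)]
For all potentials in the general class with given $(n,a,\Lambda,S_{\max})$.
For fixed $n$, the size of the network is bounded by a polynomial in
$1/\epsilon$, $1/a$, $\Lambda$ and $S_{\max}$.
\end{itemize}
\end{theorem}

Finally we return to the task of Ref.~\cite{Jinno}. Its input contains
$V(j/16)$ for $j=1,\dots,15$. Together with $V(0)=0$ and $V(1)=-1$, these
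values determine any polynomial in $C_1$--$C_3$, so one affine layer (Lagrange
interpolation) produces all $V(z_m)$ exactly. By Eq.~(\ref{eq:Jinno}), a
single finite network with that same input has an error of at most $\epsilon$
on {\it every} potential in the three classes, for any $\epsilon$ chosen in
advance.

\section{Discussion and conclusions}
\label{sec:DC}

We have shown that the map from the potential to the bounce action can be
realized by networks with a proven error. A chain of $N$ walls determines the
action within a factor $1+100/N^2$ for any number of fields, and a finite
network of polynomial size reaches any precision from samples of $V$. Both
theorems refer to the least action, so they also give convergent lower
bounds, as needed to establish that a vacuum is long-lived.

The gain over Ref.~\cite{Jinno} is in precision, generality and reliability,
and we claim none in speed. Theorem~\ref{thm:main} counts layers, and each of
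its weights is itself the solution of a one-wall problem. The constants in
Theorem~\ref{thm:finite} are not optimized. They give networks far too large
for routine use, whose width grows exponentially with $n$.

A practical compromise would be to train a small network to propose a chain
instead of a number. By Lemma~\ref{lem:upper} every valid proposal is an upper
bound, and Theorem~\ref{thm:main} says how many walls suffice for a given
precision. We leave this, and the thermal case in three dimensions, for future
work.

\appendix

\section{Chains give upper bounds}
\label{app:upper}

Here we prove Lemma~\ref{lem:upper}. Let $\gamma(u)$, $0\leq u\leq u_*$, be a
chain with piecewise constant radius $R(u)$. For $\delta>0$ define
\begin{align}
P=\sqrt{2(V(\gamma)+u)_+}+\delta,\qquad
s(u)=\int_0^u du\,\frac{|\dot\gamma|}{P}.
\end{align}
For $b>0$ let $\psi_b(r)=\gamma(u)$ at $r=b-s(u)$, continued by $0$ for
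$r\geq b$ and by $\gamma(u_*)$ for $r\leq b-s(u_*)$, and restricted to
$r\geq0$. This is well defined because $\gamma$ is constant wherever $s$ is.

Where the profile moves, $|\psi_b'|=P$ and the Lagrangian is at most $P^2-u$.
In the core it is at most $-u_*$. Put $r(u)=(b-s(u))_+$ and
$R_\delta=R+3\delta\sup|\dot\gamma|$, so that $3P|\dot\gamma|\leq R_\delta$.
Integrating the term $-u$ by parts, we find
\begin{align}
T+U\leq\omega\int du\left[\frac43r^3R_\delta-r^4\right]
\leq\frac\omega3\int du\,R_\delta^4
\end{align}
for every $b$.

For small $b$ the profile stays in $|\phi|\leq a$, so $T+2U>0$. For large $b$
we have $T=O(b^3)$ and $U\leq-\omega u_*b^4+O(b^3)$. By continuity $T+2U=0$
for some $b$, and there Eq.~(\ref{eq:CGM}) gives $S\leq T/2=T+U$. The limit
$\delta\to0$ proves the lemma.

\section{Distribution of the action}
\label{app:univ}

Here we prove Lemma~\ref{lem:univ}.

{\it Eq.~(\ref{eq:a}).}
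For $s>0$ we have $\int_0^\infty dr\,r/(r^4+s^2)=\pi/(4s)$. The
Cauchy--Schwarz inequality then gives
$\ell^2\leq(C/\omega+s^2E/3)\,\pi/(4s)$, and we minimize over $s$.

{\it Eq.~(\ref{eq:b}).}
Inserting $V=p^2/2-E$ and integrating by parts, we obtain
\begin{align}
4\omega\int_r^\infty dr\,r^3V=\omega r^4E-C.
\label{eq:Uout}
\end{align}
There is no term from infinity because $\omega r^4E\leq3C$. Now replace the
bounce inside $r$ by the constant $\phi(r)$. The new profile has $T=2C$ and
$U=\omega r^4p^2/2-C$. Since $\omega r^4p^2=-rC'$, Eq.~(\ref{eq:CGM}) becomes
$C+rC'/2\leq C^2/S$, as claimed. In particular, $p>0$ wherever $0<f<1$.

{\it Eq.~(\ref{eq:c}).}
Since $V(\phi(0))=-E(0)<0$, there is a largest radius $r_a$ with $|\phi|=a$.
For $r\leq r_a$ we have $\ell\geq a$, so Eq.~(\ref{eq:a}) gives
$C^3/E\leq S^4/(6a^4)$. For $r\geq r_a$, Eq.~(\ref{eq:Uout}) is non-negative,
and hence
\begin{align}
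\left(\frac{C^3}{E}\right)'=-\frac{3C^2p^2}{rE^2}\,(\omega r^4E-C)\leq0
\end{align}
as long as $E>0$. The bound therefore persists. Where $E=0$, also $f=0$.

{\it Eq.~(\ref{eq:d}).}
We may assume $m>0$. For $r\leq\rho$ define $v=\rho^2/r^2$ and
$\langle F\rangle=(\omega/S)\int_0^\rho dr\,r^3p^2F$. Then
$\langle1\rangle=m$, and $\langle v^2\rangle$ is finite because $E(0)$ is.
For small $s>0$, move the value $\phi(r)$ to the radius $\tilde r$ given by
\begin{align}
\tilde r^2=r^2\eta,\qquad\eta=1+s(v-1).
\end{align}
Fill the core $\tilde r^2<s\rho^2$ with $\phi(0)$, and leave $r\geq\rho$
unchanged. Using $\tilde r\,d\tilde r=(1-s)r\,dr$, and treating $V=p^2/2-E$
as above, we get
\begin{align}
\frac{T}{2S}&=1-m+\frac{\langle\eta^2\rangle}{1-s}\nonumber\\
&=1+s\langle2v-1\rangle+s^2\langle v^2\rangle+O(s^3),\\
-\frac US&=1-m+\langle3\eta^2-2(1-s)\eta\rangle\nonumber\\
&=1+2s\langle2v-1\rangle+s^2\langle3v^2-4v+1\rangle.
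\end{align}
In Eq.~(\ref{eq:CGM}) the terms of order $1$ and $s$ cancel. Those of order
$s^2$ give
\begin{align}
\langle(2v-1)^2\rangle-3\langle v^2\rangle
\leq\langle2v-1\rangle^2\leq m\langle(2v-1)^2\rangle.
\end{align}
With $\|F\|^2=\langle F^2\rangle/m$ and $m\leq1/49$, it follows that
\begin{align}
2\|v\|-1\leq\|2v-1\|\leq\sqrt{\frac{3}{1-m}}\,\|v\|\leq\frac74\|v\|.
\end{align}
So $\|v\|\leq4$, and H\"older's inequality gives
$\langle v^{3/2}\rangle\leq8m$. This is Eq.~(\ref{eq:d}).

We record one consequence. At any level up to $E(r)$, the part of the bounce
path outside $r$ has tension $t\leq\sigma+\sqrt{2E}\,\ell$, because
$V\leq p^2/2$. Eqs.~(\ref{eq:Holder}) and (\ref{eq:a}) give
\begin{align}
27\omega\,\sigma^4\leq CE^3,\qquad
27\omega\,(\sqrt{2E}\,\ell)^4\leq9\pi^2CE^3,
\label{eq:two}
\end{align}
and therefore, for $E>0$,
\begin{align}
27\omega\,t^4/E^3\leq(1+\sqrt{3\pi})^4\,C<275\,C.
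\label{eq:tail}
\end{align}

\section{Precision at infinite width}
\label{app:main}

Here we prove Theorem~\ref{thm:main}. The first inequality in
Eq.~(\ref{eq:main}) is Lemma~\ref{lem:upper}. For the second we build a chain
along the path of the bounce. Write $N=2K$ and set
\begin{align}
f_j=\frac{j^3}{2K^3},\qquad f_{N-j}=1-f_j\qquad(1\leq j\leq K).
\end{align}
Choose $\rho_1>\dots>\rho_{N-1}$ with $f(\rho_j)=f_j$.

{\it Outer part.}
By Eqs.~(\ref{eq:frozen}) and (\ref{eq:tail}), one wall leads from $(0,0)$ to
$(\phi(\rho_1),E(\rho_1))$ at a cost of at most $275f_1S$.

{\it Middle part.}
Move inward through $[\rho_{j+1},\rho_j]$, starting from $u=E(\rho_j)$. Let
$du=3\,d\sigma/R$, first with $R=\rho_j$ and then with $R=\rho_{j+1}$. Since
$dE=3\,d\sigma/r$, we can choose the switching point so that $u=E$ again at
$\rho_{j+1}$. The level $u$ grows more slowly than $E$ before the switch and
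faster after it, so $u\leq E$ throughout. Hence $\sqrt{2(V+u)_+}\leq p$. As
$|d\phi/du|=R/(3p)$, Eq.~(\ref{eq:wall}) holds. The path is Lipschitz in $u$
because $p$ has a positive minimum on the interval.

Let an overline denote the average over $u$ in this interval, so that
$\overline R=3\Delta\sigma/\Delta E$. Put
$\delta_j=\ln(\rho_j/\rho_{j+1})$ and $G(\alpha)=\ln\overline{R^\alpha}$. As
in Hoeffding's lemma~\cite{Hoeffding}, $G''$ is a variance of $\ln R$ and is
at most $\delta_j^2/4$. Thus $G-\delta_j^2\alpha^2/8$ is concave and vanishes
at $\alpha=0$, which gives $G(4)\leq4G(1)+3\delta_j^2/2$. By
Eq.~(\ref{eq:Holder}) the cost of the interval is
\begin{align}
\frac\omega3\,\overline{R^4}\,\Delta E
\leq\exp\left(\frac32\delta_j^2\right)(f_{j+1}-f_j)S.
\end{align}
Eq.~(\ref{eq:b}) bounds the exponent:
\begin{align}
\frac32\delta_j^2\leq\beta_j\equiv
\frac38\left[\int_{f_j}^{f_{j+1}}\frac{df}{f(1-f)}\right]^2.
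\end{align}

{\it Inner part.}
Continue inward with $R=\rho_{N-1}$, so that $u<E$. At the radius where $f$
reaches $1$ we have $p=0$, and therefore $V+u<0$. We stop slightly earlier,
where this still holds and the path is still Lipschitz. By Eq.~(\ref{eq:d})
the cost is at most $8f_1S$.

{\it Sum.}
Adjacent pieces with equal radius form one wall, so the chain has at most $N$
walls. The symmetry $f\to1-f$ of $\beta_j$ gives
\begin{align}
\frac{S^{(N)}}{S}-1\leq281f_1
+2\sum_{j=1}^{K-1}(f_{j+1}-f_j)(e^{\beta_j}-1).
\label{eq:sum}
\end{align}
For $j<K$ let $s_j=1/[j(j+1)]$ and $g_j=(1-f_{j+1})^{-2}$. From
$\ln^2(1+1/j)\leq s_j$ we get $\beta_j\leq27g_js_j/8$. Convexity on
$0\leq f\leq1/2$ gives $g_j\leq1+6f_{j+1}$ and $g_j^2\leq1+30f_{j+1}$. We also
have $f_{j+1}s_j\leq K^{-2}$ and $\sum s_j\leq1$. For $K\geq35$ these imply
\begin{align}
\beta_j<1.75,\quad\sum_j g_j\leq\frac{7K}{4}+1,\quad\sum_j g_j^2s_j\leq2.
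\end{align}
In this range $e^\beta-1\leq\beta(1+\beta)$. Since
$f_{j+1}-f_j=(3/s_j+1)/(2K^3)$, the $j$th term of the sum in
Eq.~(\ref{eq:sum}) is at most
\begin{align}
&\frac{81g_j}{16K^3}\left(1+\frac{s_j}{3}\right)
\left(1+\frac{27}{8}g_js_j\right)\nonumber\\
&\qquad\leq\frac{81}{16K^3}\left(g_j+4.3\,g_j^2s_j\right).
\end{align}
Altogether, for $N\geq70$,
\begin{align}
\frac{S^{(N)}}{S}-1\leq\frac{71}{N^2}+\frac{1902}{N^3}\leq\frac{100}{N^2}.
\end{align}

{\it Optimality.}
Take a $C^1$ potential which vanishes for $\phi\leq1/2$, decreases to $-1$ at
$\phi=1$, and is constant beyond. Any chain first reaches $\phi=1/2$ at some
level $u_c\leq1$, and Eq.~(\ref{eq:wall}) requires
\begin{align}
\int_0^{u_c}du\,\frac{R}{3\sqrt{2u}}\geq\frac12.
\label{eq:flat}
\end{align}
Equality holds for $R_*=u_c^{-1/3}u^{-1/6}/\sqrt2$. For $R\geq0$,
\begin{align}
R^4\geq R_*^4+4R_*^3(R-R_*)+3R_*^2(R-R_*)^2.
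\end{align}
The second term has a non-negative integral, since $R_*^3\propto u^{-1/2}$.
For the third, rescale $u$ by $u_c$ and $R$ by $u_c^{-1/2}$, which produces a
factor $1/u_c\geq1$. Both $R_*$ and $|dR_*/du|$ are then bounded below on
$(0,1]$. A step of $R$ of width $x$ contributes at least a constant times
$x^3$, so $N$ steps contribute at least $c'/N^2$ with $c'>0$.

On the other hand, we can replace this part of the chain by many walls whose
cost is arbitrarily close to $(\omega/3)\int du\,R_*^4$. It suffices to
approximate $R_*$ in $L^4$ by a step function satisfying Eq.~(\ref{eq:flat})
strictly, and to cap the speed near $u=0$. The new chain costs at least $S$ by
Lemma~\ref{lem:upper}. The original one therefore costs at least
$S+\omega c'/(3N^2)$.

\section{Precision of the finite network}
\label{app:finite}

Here we prove Theorem~\ref{thm:finite}. Set $q=\exp(\epsilon/30)$, and take
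the smallest $L$ for which
\begin{align}
u_2\leq\frac{6a^4}{S_{\max}}\left(\frac{\epsilon}{1400}\right)^3.
\label{eq:u2}
\end{align}
Eq.~(\ref{eq:c}) at $r=0$ gives $6a^4/S\leq E(0)\leq1$. Let
$\mu=(q-1)\Delta_2$, and let $k$ be the largest index with $u_k\leq E(0)-\mu$.
Then $2\leq k<L$.

Cut the bounce path at $E=u_2,\dots,u_k$ into $k$ arcs, numbered from the
false vacuum, and let $t_i$ be the tension of the $i$th arc at the level
$u_i$. On an arc with $i\geq2$ we have $E\geq u_i$, so $t_i\leq\Delta\sigma$,
and also $\Delta E\leq q^2\Delta_i$. We apply Eq.~(\ref{eq:Holder}) to these
arcs and Eq.~(\ref{eq:tail}) to the first, which carries a fraction at most
$\epsilon/1400$ of the action by Eq.~(\ref{eq:c}). The result is
\begin{align}
27\omega\sum_{i=1}^k\frac{t_i^4}{\Delta_i^3}
\leq q^6\left(1+\frac{274\,\epsilon}{1400}\right)S\leq e^{0.4\epsilon}S.
\end{align}
Below we move the ends of the arcs to nodes, such that the last node has
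$V\leq-u_k$ and $\tau_i\leq\theta t_i+b_i$, with
\begin{align}
\theta\leq e^{\epsilon/40},\qquad
B\equiv\left[27\omega\sum_i\frac{b_i^4}{\Delta_i^3}\right]^{1/4}
\leq\frac{\epsilon S^{1/4}}{25}.
\label{eq:goal}
\end{align}
Minkowski's inequality then gives
$Y\leq e^{0.66\epsilon}S\leq(1+\epsilon)S$.

{\it Single-barrier class.}
Take $h=\epsilon/(800\kappa L)$ and the smallest $M$ with
$z_0\leq\epsilon u_1$. With Eqs.~(\ref{eq:Smax}) and (\ref{eq:u2}) this gives
the stated size. Keep the starting point at the origin, and round every other
end up to the next $z_m$. The last node has $V\leq-E(0)$, because $V$ is
falling there.

Let $I$ be the interval between the original ends of the $i$th arc, so that
$\int_Id\phi\,P_i\leq t_i$. Consider a cell which lies in $I$ together with
its two neighbors, all three being above $z_0$ and on one side of the maximum
of $V$. Its weight~(\ref{eq:cell}) is at most $\theta=(1+h)^{1+\kappa/2}$
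times the integral of $P_i$ over the neighbor nearer to the maximum, and no
neighbor is used twice. Apart from $[0,z_0]$, at most six cells remain: one at
the lower end, two at the upper end, and three around the maximum. Each has
weight at most $h\theta Z_i$, where $Z_i$ is the maximum of $\phi P_i(\phi)$
for $0\leq\phi\leq(1+h)\max I$.

Since $V_+/\phi^\kappa$ is non-increasing,
\begin{align}
\phi\sqrt{2V_+(\phi)}\leq\left(1+\frac\kappa2\right)
\int_0^\phi d\phi\,\sqrt{2V_+},
\end{align}
and the left-hand side grows by at most a factor $\theta$ under
$\phi\to(1+h)\phi$. Hence
$Z_i\leq\theta[(1+\kappa/2)\sigma+\sqrt{2u_i}\,\ell]$. Here $\sigma$ and
$\ell$ are taken at the inner end of the arc, where $u_i\leq E\leq q^2u_i$.
By Eq.~(\ref{eq:two}), the six cells contribute to $(27\omega)^{1/4}b_i$ at
most
\begin{align}
16\,\kappa h\,S^{1/4}(q^2u_i)^{3/4}.
\end{align}
As $q^2u_i/\Delta_i\leq34/\epsilon\leq L$, their contribution to $B$ is at
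most $16\kappa hLS^{1/4}=\epsilon S^{1/4}/50$. The cell $[0,z_0]$ occurs only
for $i=1$. It contributes
\begin{align}
z_0S_{\max}^{1/4}u_1^{-3/4}\leq\epsilon\,(S_{\max}u_1)^{1/4}
\leq\epsilon S^{1/4}/50,
\end{align}
by Eq.~(\ref{eq:u2}) and $S\geq6a^4$. Finally $\theta\leq e^{\kappa h}$, so
Eq.~(\ref{eq:goal}) holds.

{\it General class.}
By Eq.~(\ref{eq:a}) the bounce path has length at most
$\ell_*=(S_{\max}/6)^{1/4}$, so it lies in the cube. Let $\nu=\sqrt n\,h\leq1$.
Divide each arc into at most $1+\ell_*/\sqrt\nu$ pieces of length at most
$\sqrt\nu$, and move their ends to the nearest nodes, by at most $\nu/2$. For
a piece of length $x$ the weight~(\ref{eq:edge}) is at most
\begin{align}
(x+\nu)\left[\min P_i+\sqrt{7\Lambda}\,\nu^{1/4}\right],
\end{align}
where the minimum is over the piece. Along the path
$P_i\leq\sqrt{2+2\Lambda\ell_*}$. Summing over the pieces, we may take
$\theta=1$ and
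\begin{align}
b_i=(1+\ell_*)\left[2\sqrt{7\Lambda}+\sqrt{2+2\Lambda\ell_*}\right]\nu^{1/4}.
\end{align}
The last node has $V\leq-u_k$ if $\Lambda\nu\leq\mu$. Since
$\Delta_i\geq\Delta_2$ and $S\geq6a^4$, Eq.~(\ref{eq:goal}) holds if
\begin{align}
27\omega L\,b_i^4\leq6a^4\Delta_2^3\,(\epsilon/25)^4.
\end{align}
We take the largest $\nu\leq1$ satisfying both conditions. Then $L$ and $1/h$
are polynomially bounded in $1/\epsilon$, $1/a$, $\Lambda$ and $S_{\max}$. For
fixed $n$ the same is true of the number of nodes. Computing $\tau_i$ takes at
most that many min-pooling layers, which completes the proof.

\end{document}
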